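\documentclass[draftclsnofoot]{IEEEtran}
\onecolumn
\usepackage{amsmath,amssymb,cite}
\allowdisplaybreaks
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\done}{\hfill$\blacksquare$}

\begin{document}

\title{The price of message and state cooperation in fading networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $N$ encoders with $L$ antennas each that serve $K=NL$ decoders over a memoryless Gaussian fading channel. Every node knows only the gains of its own links. The encoders may hold any interactive conference about their messages and states, at a total rate of $\frac c2\log P$ bits per channel use, where $P$ is the power. We show that the number of degrees of freedom is $\Theta(\min\{K,L+\sqrt{cL}\})$, with universal constants, and that it equals $K$ if and only if $c\ge K(N-1)$. The optimal conference describes the states only coarsely and successively refines the interference that messages and states produce together. A conference that treats messages and states separately needs $c\ge K(K-L-1)$, about $L$ times as much, even when the messages are shared for free. The converses hold for all codes, linear or not.
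\end{abstract}

\section{Introduction}

Transmitters that act as a single antenna array can remove all interference from a wireless network. To do so they need two things that are initially scattered among them: the messages and the channel state. Both have to travel over the same finite-rate links. This paper asks how much rate is needed, and what should be sent.

Willems \cite{W} determined the capacity region of the multiple access channel (MAC) with conferencing encoders. Permuter, Shamai and Somekh-Baruch \cite{PSS} let each of the two encoders observe a part of the channel state. They found the capacity region when the decoder knows the state, and showed by an example that dividing the link into a message link and a state link loses rate. With a single decoder there is no interference to cancel. The large gains of cooperation appear only with many decoders.

Here we consider $K$ fading MACs that share the same $N$ encoders. Each encoder has $L=K/N$ antennas, holds $L$ of the messages, and observes the gains of its outgoing links. Each decoder knows the state of its own MAC. The conference is unrestricted apart from its total pre-log $c$. We obtain three results on the sum degrees of freedom (DoF).
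\begin{enumerate}
\item The DoF are of order $\min\{K,L+\sqrt{cL}\}$ for all $N$, $L$ and $c$. The ratio of our bounds is at most $2+o(1)$ as $c/L\to\infty$.
\item The exact price of all $K$ DoF is $c=K(N-1)$.
\item If the link is split, this price lies between $K(K-L-1)$ and $K(K-L)=L\cdot K(N-1)$. At equal rates, splitting can lose a factor that is polynomial in $K$, even if every decoder is told the entire state.
\end{enumerate}

Earlier work on networks falls mainly into two groups. In the first, the state is known everywhere and only the exchange of data is limited. Then $K/2$ DoF are available with no cooperation \cite{CJ}, and a conference of pre-log proportional to $K$ gives all $K$. The trade-off is studied in \cite{NMC,KMK}, and limits on message assignment in \cite{EAV}. In the second group the messages are shared and the quality of the state information is prescribed. De Kerret and Gesbert \cite{KG1,KG2} study precoding from distributed estimates and ways to share them. Davoodi and Jafar \cite{DJ} prove, by counting codewords with aligned images, that finite-precision state information gives a single DoF, and they extend the bound to quantized feedback. Their argument requires the gains to have a controlled density given what the transmitters know. In our setting every gain is known exactly to some encoder, and what the others learn about it depends on the messages.

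Our scheme is a form of iterative refinement \cite{Wil}. Iterative precoders that keep the channel matrices local were proposed by Li et al.\ \cite{Li}. Preconditioned iterations with rounded updates were used to save communication in distributed regression by Ghadiri et al.\ \cite{Gh}. Communication lower bounds for linear systems \cite{VWW} do not give a converse for our problem, since a code need not solve any linear system. Our converse uses the discretization and the notion of aligned codewords from \cite{DJ}, the rectangle property of protocols \cite{KN}, conditionally independent copies as in \cite{ZY}, and an extremal choice of revealed symbols in the spirit of \cite{GPW}. The new step is to hide the gains of one encoder at a time and to average over the encoders at which two aligned codewords differ.

Section \ref{s_local} defines the model and proves the first two results. Section \ref{s_full} treats decoders that know the entire state. Section \ref{s_example} gives an example, compares with message-only and state-only conferences, and states the result on splitting, which is proved in the appendix.

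\section{Local state information}\label{s_local}

There are $N\ge2$ encoders and $K=NL$ decoders. At time $t$, Encoder $j$ sends $X_{j,t}\in\mathbb R^L$ and Decoder $k$ receives
\begin{equation}
Y_{k,t}=\sum_{j=1}^N\langle S_{kj,t},X_{j,t}\rangle+Z_{k,t}.
\end{equation}
The entries of the gains $S_{kj,t}\in\mathbb R^L$ and the noises are independent standard Gaussians. Omitting $t$ denotes the sequence over $t=1,\dots,n$. We write $S$ for all gains, $S_{\cdot j}$ for those leaving Encoder $j$, $S_{\cdot,-j}$ for the rest, and $S_{k\cdot}$ for those entering Decoder $k$. An index set stands for the corresponding collection. In particular, $S_{\cR\cB}$ denotes the gains from a set $\cB$ of antennas to a set $\cR$ of decoders.

The messages $M=(M_1,\dots,M_K)$ are independent of each other and of the channel, and $M_k$ is uniform on $2^{nR_k}$ values. Each encoder holds the messages of $L$ decoders, which we call its own. Logarithms are to base 2.

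\begin{definition}\label{d_code}
A {\it code} with power $P$ and conference pre-log $c$ has three parts.
\begin{enumerate}
\item A conference, which is a binary tree of depth at most $\frac{nc}2\log P$. Each internal node is assigned to an encoder. At that node, Encoder $j$ announces to all encoders a bit that is a function of its messages and $S_{\cdot j}$. The leaf reached is the {\it transcript} $\Pi$.
\item Encoding functions that map the messages of Encoder $j$, $S_{\cdot j}$ and $\Pi$ to $X_j$, with $\sum_t\E\|X_{j,t}\|_2^2\le nP$.
\item Decoding functions that map $(Y_k,S_{k\cdot})$ to an estimate of $M_k$.
\end{enumerate}
\end{definition}

A conference in the sense of \cite{W,PSS}, with any number of rounds over point-to-point links, is a special case in which the link rates add up to $\frac c2\log P$. Rates are {\it achievable} if the average error probability can be made to vanish as $n\to\infty$. Let $C(c,P)$ be the supremum of achievable sum rates, and let
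\[
\eta(c)=\limsup_{P\to\infty}\frac{C(c,P)}{\frac12\log P}.
\]
Let $\eta^+(c)$ be the same quantity when every encoder is given all the messages before the conference. Clearly $\eta\le\eta^+\le K$.

\begin{theorem}\label{t_main}
For all $N\ge2$, $L\ge1$ and $c\ge0$:
\begin{enumerate}
\item $\eta(c)\ge\nu L$ for every integer $1\le\nu\le N$ with $\nu(\nu-1)L\le c$.
\item $\eta^+(c)\le2\sqrt{cL}+10\,c^{1/3}L^{2/3}+26L$.
\item $\eta(c)=K$ if and only if $c\ge K(N-1)$. The same holds for $\eta^+$.
\end{enumerate}
\end{theorem}

Part 1 gives $\eta(c)\ge\min\{K,\max\{L,\sqrt{cL}-L/2\}\}$. Hence both $\eta$ and $\eta^+$ are within universal constant factors of $\min\{K,L+\sqrt{cL}\}$. Two special cases show what the theorem says.

{\it Case 1: Single-antenna encoders, $L=1$.} All $K$ DoF cost $K(K-1)$, whereas $K$ would suffice if the state were known to all. A conference of fixed pre-log per encoder yields only order $\sqrt K$ DoF.

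{\it Case 2: Two encoders, $N=2$.} All $2L$ DoF cost exactly $2L$. The two cross channels have $2L^2$ entries, and an optimal conference does not describe them accurately.

The threshold has a simple explanation. Given the messages and the transcript, the contributions of different encoders to a received signal are independent. For their sum to take a prescribed value, each must be fixed. There are $NK$ contributions. The choice of the $K$ inputs can fix $K$ of them, and the transcript must carry the rest. The difficulty in the converse is that a general code need not cancel interference. It may only confine it to a smaller set, and that set may depend on the state.

We now set up the tools for the converses, in which all encoders know $M$. Let $P\ge16$ and $b=\lceil\frac12\log P\rceil$, so that $H(\Pi)\le ncb$. We write $f\lesssim g$ if $f\le g+\kappa n\log b$ for a constant $\kappa$ that does not depend on $n$, $P$ or the code. Such terms do not affect DoF. We often use the fact that an integer random variable with bounded mean absolute value has bounded entropy.

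Write the input of antenna $i$ as $X_{i,t}=2^bO_{i,t}+A_{i,t}+F_{i,t}$, where $O_{i,t}\in\mathbb Z$, $A_{i,t}\in\{0,\dots,2^b-1\}$ and $0\le F_{i,t}<1$. The part of $A$ that belongs to Encoder $j$ is $A_j$.

A {\it profile} is a random vector $u\in\{0,\dots,b\}^n$, jointly distributed in any way with the variables already defined. We put $|u|=\sum_tu_t$, order profiles coordinatewise, and let $0$ and $b$ also denote the constant profiles. Since $H(u)\lesssim0$, a bounded number of profiles may be added to or dropped from any conditioning. Let $A[u]$ consist of $u$ and the truncated inputs $A[u]_{i,t}=\lfloor A_{i,t}/2^{b-u_t}\rfloor$, and let
\[
Q_k[u]=\Big(\Big\lfloor\sum_iS_{ki,t}A[u]_{i,t}\Big\rfloor\Big)_{t\le n},\qquad Q_k=Q_k[b].
\]
For $v\le u$, the numbers $Q_{k,t}[u]/2^{u_t-v_t}$ and $Q_{k,t}[v]$ differ by at most $2+\|S_{k\cdot,t}\|_1$. Therefore
\begin{align}
H\big(Q_\cR[v]\,\big|\,\lfloor Q_\cR[u]/2^{u-v}\rfloor,u,v,S_{\cR\cdot}\big)&\lesssim0,\label{e_trunc}\\
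H(Q_\cR[u]\mid A[v],S_{\cR\cdot})&\lesssim|\cR|\,\E|u-v|.\label{e_size}
\end{align}

Let $\Sigma$ be the state information of the decoders in $\cR$. For achievable rates and large $n$,
\begin{equation}\label{e_fano}
H(M_\cR|Q_\cR,\Sigma)\le H(O)+I(M_\cR;Y_\cR|Q_\cR,O,\Sigma)+H(M_\cR|Y_\cR,\Sigma)\lesssim0.
\end{equation}
Indeed, $H(O)=O(n)$ by the power constraint. After the known terms are subtracted, $Y_{k,t}$ is $Z_{k,t}$ plus a term of size at most $1+\|S_{k\cdot,t}\|_1$, so the second term is $O(n)$. Fano's inequality bounds the third.

Finally, if a random variable $\Xi$ confines a Gaussian vector $\sigma$ to a set of Gaussian measure at most $2^{-g(\Xi)}$, then
\begin{equation}\label{e_slab}
I(\sigma;\Xi)\ge\E g(\Xi).
\end{equation}
This holds because $D(p\|q)\ge-\log q(E)$ whenever $p(E)=1$.

The first lemma limits what the inputs can reveal about the states.

\begin{lemma}\label{l_budget}
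For every profile $u$,
\[
\sum_{k,j}I(S_{kj};A[u],M,S_{\cdot,-j})\le\sum_jI(S_{\cdot j};A[u],M,S_{\cdot,-j})\lesssim H(A[u])+ncb.
\]
\end{lemma}

The second concerns two codewords with the same image. Let $u$ be a profile, $\cR$ a set of $r$ decoders, and $\Omega$ a random variable that determines $u$ and $S_{\cR\cdot}$. Put $U=A[u]$ and $Q=Q_\cR[u]$. Draw $\tilde U$ so that $U$ and $\tilde U$ are conditionally i.i.d.\ given $(Q,\Omega)$. For each antenna $i$, let $v_{i,t}$ be the largest integer $v\le u_t$ with
\[
|U_{i,t}-\tilde U_{i,t}|<2^{u_t-v}.
\]
Let $V$ consist of $u$, the profiles $v_i$, and the $v_{i,t}$ leading bits of each $A_{i,t}$. For a set $\cB$ of antennas put $v_\cB=\min_{i\in\cB}v_i$ and $Q^\cB=\lfloor Q/2^{u-v_\cB}\rfloor$.

\begin{lemma}\label{l_pair}
(a) $H(V|Q,\Omega)\lesssim0$.

(b) Let $\cB$ and $\cC$ be disjoint sets of antennas such that $\Omega$ determines the entries of $U$ outside $\cB\cup\cC$. Let $\Omega^-$ be a function of $\Omega$ that determines $u$ and $S_{\cR\cC}$. Then
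\[
r\E|u-v_\cB|-H(Q|Q^\cB,V,\Omega)\lesssim2I(U;\Omega|\Omega^-)+I(S_{\cR\cB};\Omega^-).
\]
\end{lemma}

The third says that inputs of high entropy nearly fill the signal space of a decoder. Let $\Theta$ be either a constant or $S$, and put $\rho(u)=H(A[u]\mid\Theta)$. Call a profile $w$ {\it $\lambda$-dense} if
\[
\rho(x)\ge\rho(w)+\lambda\E|x-w|-1\quad\text{for every profile }x\ge w.
\]
If $w$ minimizes $\rho(w)-\lambda\E|w|$ to within 1, among all profiles or among those above a given one, then $w$ is $\lambda$-dense.

\begin{lemma}\label{l_cover}
Let $w$ be $\lambda$-dense, $u\ge w$, $|\cR|=r$, $m\ge1$ and $\lambda\ge Lm+r$. Put $\Omega^\circ=(M_\cR,S_{\cR\cdot},\Theta)$. Let $\sigma_j=S_{\cR j}$ if $\Theta$ is constant and $\sigma_j=S_{\cdot j}$ if $\Theta=S$. Then
\[
H(Q_\cR[u]\mid A[w],\Omega^\circ)\gtrsim r\E|u-w|-\frac{r\,I(A[u];\Omega^\circ|\Theta)}{\lambda-Lm}-\frac2m\sum_jI(\sigma_j;A[u],M,S_{\cdot,-j}).
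\]
\end{lemma}

The lemmas are proved after the theorem.

{\it Proof of Theorem \ref{t_main}:} {\bf Achievability part.} We prove part 1. The case $\nu=N$ gives the ``if'' in part 3.

{\it Code construction:} Use $\nu$ encoders and their own decoders. Fix $\epsilon>0$ and $\kappa\ge1$, and put $\beta=\lfloor\frac{1-\epsilon}2\log P\rfloor$ and $g=\lceil\sqrt\beta\,\rceil$. For each active decoder draw a codebook with i.i.d.\ symbols uniform on $\{0,\dots,2^\beta-1\}$.

{\it Encoder:} Each time slot is handled separately. Let $W_j\in\mathbb R^L$ hold the current code symbols of Encoder $j$. Let $G_{ij}$ be the $L\times L$ matrix of gains from Encoder $j$ to the decoders of Encoder $i$. The encoders maintain a public vector $y=(y_{ij})_{i\ne j}$ of dimension $\nu(\nu-1)L$, where $y_{ij}$ predicts the interference $G_{ij}X_j$. Define
\[
X_j(y)=G_{jj}^{-1}\Big(W_j-\sum_{l\ne j}y_{jl}\Big),\qquad e_{ij}(y)=G_{ij}X_j(y)-y_{ij}.
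\]
Encoder $j$ can compute both. If these inputs are sent, the decoders of Encoder $i$ receive
\begin{equation}\label{e_rx}
W_i+\sum_{j\ne i}e_{ij}(y)
\end{equation}
plus noise. For $\nu=1$ there is no conference, and only the condition on $G_{11}^{-1}$ below is needed.

We have $e(y)=e(0)-\Gamma y$, where $\Gamma$ is the identity plus a matrix whose block $((i,j),(j,l))$ is $G_{ij}G_{jj}^{-1}$ and whose other blocks are zero. Encoder $j$ knows the block rows $(i,j)$. The determinant of $\Gamma$ is a rational function of the gains that equals 1 when the cross gains vanish, so it is almost surely nonzero. Use the maximum norm and its operator norm. Call the slot {\it good} if $\|\Gamma\|$, $\|\Gamma^{-1}\|$ and all $\|G_{jj}^{-1}\|$ are at most $\kappa$. The probability $p_\kappa$ of this event tends to 1 as $\kappa\to\infty$. In a good slot $\|e(0)\|\le\kappa2^\beta$.

The encoders first spend $O(g)$ bits to announce $\hat\Gamma$ with $\|\hat\Gamma-\Gamma\|\le2^{-g}$ in good slots. Then $\|\hat\Gamma^{-1}\|\le2\kappa$ for large $P$. Put $h=g-\log(1+2\kappa)$, $a_s=\kappa2^{\beta-sh}$ and $y^0=0$. In round $s=0,\dots,\lceil\beta/h\rceil-1$, each encoder announces its entries of $e(y^s)$, using a uniform $g$-bit quantizer on $[-a_s,a_s]$. With $\hat e$ the announced vector, all encoders set $y^{s+1}=y^s+\hat\Gamma^{-1}\hat e$. Then
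\[
e(y^{s+1})=\big(e(y^s)-\hat e\big)+(\hat\Gamma-\Gamma)\hat\Gamma^{-1}\hat e.
\]
In a good slot, $\|e(y^s)\|\le a_s$ therefore implies $\|e(y^{s+1})\|\le(1+2\kappa)2^{-g}a_s=a_{s+1}$. The final $y$ has $\|e(y)\|\le\kappa$.

Encoder $j$ sends $X_j(y)$ if it is defined and $\|X_j(y)\|_2^2\le P$, and sends 0 otherwise. In a good slot $y=\Gamma^{-1}(e(0)-e(y))$ and $X_j(y)$ have size $O(2^\beta)$, so $X_j(y)$ is sent when $P$ is large. The conference uses
\[
\nu(\nu-1)L\,g\lceil\beta/h\rceil+O(g)=\nu(\nu-1)L\beta+O(\sqrt\beta)
\]
bits per slot, which is at most $\frac c2\log P$ for large $P$.

{\it Decoder:} Each decoder applies joint typicality decoding to its own codebook.

{\it Error analysis:} Averaged over the other codebooks, each active decoder sees a memoryless channel. By (\ref{e_rx}), in a good slot the output is the code symbol plus a term of bounded second moment. The mutual information is thus at least $p_\kappa(\beta-O(1))-1$, where the last term accounts for not knowing whether the slot is good. All active decoders achieve this rate together. Letting $P\to\infty$, then $\kappa\to\infty$ and $\epsilon\to0$, gives $\eta(c)\ge\nu L$.

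{\bf Converse part: the general bound.} Let $\Theta$ be constant and $\Omega_k=(M_k,S_{k\cdot})$. The variables $\Omega_k$ are independent, so for every profile $u$,
\begin{equation}\label{e_leak}
\sum_kI(A[u];\Omega_k)\le\rho(u).
\end{equation}
Fix $0<\theta\le\frac12$ and $0<z\le\theta/L$, and put $\lambda_\ell=\theta^{-\ell}/z$. Define
\[
\phi(z)=\inf_u\{z\rho(u)+\E|b-u|\},
\]
and let $u_0$ attain the infimum to within $z$. Let $\Lambda\ge1$ be the least index with $\lambda_\Lambda\ge K$. For $1\le\ell<\Lambda$, let $u_\ell$ minimize $\rho(u)-\lambda_\ell\E|u|$ to within 1 among profiles $u\ge u_{\ell-1}$. Put $u_\Lambda=b$ and $u_{-1}=0$. Then $u_\ell$ is $\lambda_\ell$-dense for $0\le\ell<\Lambda$. Moreover
\begin{equation}\label{e_growth}
\rho(u_\ell)\le\rho(u_{\ell-1})+\lambda_\ell\E|u_\ell-u_{\ell-1}|+1,\qquad0\le\ell\le\Lambda.
\end{equation}
For $\ell<\Lambda$ this follows by comparing $u_\ell$ with $u_{\ell-1}$. For $\ell=\Lambda$ it holds because there are $K$ antennas.

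By (\ref{e_fano}) and (\ref{e_size}),
\begin{equation}\label{e_rate}
nR_k\lesssim I(A[u_0];\Omega_k)+\E|b-u_0|-H(Q_k|A[u_0],\Omega_k).
\end{equation}
By (\ref{e_trunc}) and the chain rule,
\[
H(Q_k|A[u_0],\Omega_k)\gtrsim H(Q_k[u_1],\dots,Q_k[u_\Lambda]\mid A[u_0],\Omega_k)\gtrsim\sum_{\ell=1}^\Lambda H(Q_k[u_\ell]\mid A[u_{\ell-1}],\Omega_k).
\]
Apply Lemma \ref{l_cover} to term $\ell$ with $r=1$, $\lambda=\lambda_{\ell-1}$ and $m=(1-\theta)\lambda/L$. Its hypotheses hold because $\lambda\ge L/\theta$. Insert the result in (\ref{e_rate}), sum over $k$, and use (\ref{e_leak}) and Lemma \ref{l_budget}:
\[
n\sum_kR_k\lesssim\rho(u_0)+\sum_{\ell=1}^\Lambda\left[\frac{\rho(u_\ell)}{\theta\lambda_{\ell-1}}+\frac{2L(\rho(u_\ell)+ncb)}{(1-\theta)\lambda_{\ell-1}}\right].
\]
We have $\sum_{\ell\ge1}1/\lambda_{\ell-1}\le z/(1-\theta)$. By (\ref{e_growth}),
\[
\sum_{\ell=1}^\Lambda\frac{\rho(u_\ell)}{\lambda_{\ell-1}}\lesssim\frac1\theta\sum_{i=0}^\Lambda\E|u_i-u_{i-1}|\sum_{\ell\ge i}\theta^{\ell-i}\le\frac{nb}{\theta(1-\theta)}.
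\]
Since $(1+\theta)/(1-\theta)^2\le6$, we obtain
\begin{equation}\label{e_z}
n\sum_kR_k\lesssim\rho(u_0)+nb\left(\frac{6L}{\theta^2}+\frac{2Lcz}{(1-\theta)^2}\right).
\end{equation}

It remains to average over $z$. For $0\le z'<z$, using $u_0$ in the definition of $\phi(z')$ gives
\[
(z-z')\rho(u_0)\le\phi(z)-\phi(z')+z.
\]
Also $\phi(0)=0$ and $\phi(z)\le nb$. Fix $0<\zeta\le\theta$ and an integer $q$. Multiply (\ref{e_z}) by $\zeta/(qL)$ and sum over $z=s\zeta/(qL)$, $s=1,\dots,q$. The terms with $\rho(u_0)$ telescope. Divide by $nb$, and let $P\to\infty$ and then $q\to\infty$. With $\xi=c/L$ the result is
\[
\frac{\eta^+(c)}L\le\frac6{\theta^2}+\frac1\zeta+\frac{\xi\zeta}{(1-\theta)^2}.
\]
\begin{itemize}
\item If $\xi\le1$, take $\theta=\zeta=\frac12$. The bound is $26+2\xi$.
\item If $1\le\xi\le64$, take $\theta=\frac12$ and $\zeta=1/(2\sqrt\xi)$. The bound is $24+4\sqrt\xi$.
\item If $\xi\ge64$, take $\theta=\xi^{-1/6}$ and $\zeta=(1-\theta)/\sqrt\xi$. The bound is at most $6\xi^{1/3}+2\sqrt\xi(1+2\theta)$.
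\end{itemize}
Each is at most $2\sqrt\xi+10\xi^{1/3}+26$, which proves part 2.

{\bf Converse part: the exact threshold.} Suppose $\eta^+(c)=K$. Take codes with $\sum_kR_k=Kb-o(b)$ along a sequence $P\to\infty$, and write $\approx$ for equality up to $o(nb)$. By (\ref{e_fano}) and (\ref{e_size}), $nR_k\lesssim nb-H(Q_k|\Omega_k)$. Hence $H(Q_k|\Omega_k)\approx0$ for all $k$. Also $H(A|S)\approx Knb$ by (\ref{e_fano}).

Given $S$ and $Q_k$, the inputs of all antennas except $i$ leave at most $1+1/|S_{ki,t}|$ values for $A_{i,t}$, and the logarithm of this number has finite mean. Taking $i$ outside Encoder $j$ gives $H(A|A_j,Q_k,S)\lesssim(K-L-1)nb$. Since $H(Q_k|S)\lesssim nb$ and $H(M_k|Q_k,S)\lesssim0$, it follows that
\begin{equation}\label{e_rich}
H(A_j|Q_k,M_k,S)\approx Lnb\quad\text{for all }k,j.
\end{equation}

Fix $k$ and $j$. Let $\Omega^-$ be $\Omega_k$ without $S_{kj}$, and put $\sigma^0=S_{kj}$ and $\varepsilon=I(A;\sigma^0|\Omega^-)$. Draw $\sigma^1,\dots,\sigma^L$ so that $\sigma^0,\dots,\sigma^L$ are conditionally i.i.d.\ given $(A,\Omega^-)$. Let $Q^a$ be $Q_k$ computed with $\sigma^a$ in place of $S_{kj}$.

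For each $t$, apply the Gram--Schmidt process to $\delta_a=\sigma^a_t-\sigma^0_t$, $a=1,\dots,L$. When a residual vanishes, choose the next basis vector by a fixed rule. Let $d_{a,t}$ be the length of residual $a$, and put
\[
\gamma_{a,t}=\min\{b,\lfloor\log^+(1/d_{a,t})\rfloor\},\qquad\gamma_a=\sum_t\E\gamma_{a,t}.
\]
If $\gamma_{a,t}>0$, then $\sigma^a_t$ lies within $2^{-\gamma_{a,t}}$ of a hyperplane determined by $\sigma^{<a}$. The sequence $\sigma^a$ is standard Gaussian and independent of $\Omega^-$, and $(\gamma_{a,t})_t$ is a profile. So (\ref{e_slab}) gives $I(\sigma^a;\sigma^{<a}|\Omega^-)\gtrsim\gamma_a$. By conditional independence,
\begin{align}
I(A;\sigma^a,Q^a|\sigma^{<a},Q^{<a},\Omega^-)&\le\varepsilon-I(\sigma^a;\sigma^{<a},Q^{<a}|\Omega^-)+H(Q^a|\sigma^a,\Omega^-)\nonumber\\
&\le\varepsilon-\gamma_a+o(nb).\label{e_step}
\end{align}

On the other hand, $Q^a_t-Q^0_t$ gives $\langle\delta_a,A_{j,t}\rangle$ to within 1. Place unit cubes around the values of $A_{j,t}$ that are consistent with these $L$ constraints. The cubes are disjoint. They lie in a ball of radius $O(2^b)$, and on their union $\langle\delta_a,\cdot\rangle$ varies by at most $2(1+\|\delta_a\|_1)$. In the Gram--Schmidt basis, once the earlier coordinates are fixed, coordinate $a$ ranges over an interval of length $O((1+\|\delta_a\|_1)2^{\gamma_{a,t}})$. Comparing volumes gives
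\[
H(A_j|\sigma^0,\dots,\sigma^L,Q^0,\dots,Q^L)\lesssim\sum_{a=1}^L\gamma_a.
\]
Add (\ref{e_step}) for $a=1,\dots,L$. The terms $\gamma_a$ cancel, and we get $H(A_j|Q_k,\Omega_k)\le L\varepsilon+o(nb)$. By (\ref{e_rich}), $\varepsilon\ge nb-o(nb)$. Since $\varepsilon\le I(S_{kj};A,M,S_{\cdot,-j})$, summing over $k,j$ and applying Lemma \ref{l_budget} gives $NK\le K+c$. \done

{\it Proof of Lemma \ref{l_budget}:} The first inequality holds because the $S_{kj}$ are independent. For a fixed vector $x$ let $\Xi_x=(A[x],M,\Pi)$. Given $M$, each announced bit and each $A_j[x]$ imposes a condition on the state of a single encoder. Hence $S_{\cdot1},\dots,S_{\cdot N}$ are conditionally independent given $\Xi_x$. This is the rectangle property.

Conditioning further on $u=x$ multiplies this product law by a density of at most $1/p_x$, where $p_x=\Pr(u=x|\Xi_x)$. Mutual information is at most the divergence from any product law. With Jensen's inequality,
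\[
I(S_{\cdot j};S_{\cdot,-j}|A[u],M,\Pi)\le\sum_x\E\Big[p_x\log\frac1{p_x}\Big]\le H(u)\lesssim0.
\]
Finally, by independence of $M,S_{\cdot1},\dots,S_{\cdot N}$,
\[
\sum_jI(S_{\cdot j};A[u],M,\Pi)\le I(S;A[u],\Pi|M)\le H(A[u])+ncb.
\]
Adding the two estimates proves the lemma. \done

{\it Proof of Lemma \ref{l_pair}:} Let $J$ consist of the profiles $v_i$ and the differences
\[
\lfloor U_{i,t}/2^{u_t-v_{i,t}}\rfloor-\lfloor\tilde U_{i,t}/2^{u_t-v_{i,t}}\rfloor\in\{-1,0,1\}.
\]
Then $H(J)\lesssim0$, and $V$ is a function both of $(U,J)$ and of $(\tilde U,J)$. So
\[
H(V|Q,\Omega)\le H(J)+I(U;\tilde U|J,Q,\Omega)\le2H(J),
\]
which is (a).

For (b), note that $H(Q|\Omega)=I(U;\tilde U|\Omega)$, and that $(U,\Omega)$ and $(\tilde U,\Omega)$ have the same law. Expanding the mutual information into entropies gives the identity
\begin{equation}\label{e_id}
H(Q|\Omega)=I(U;\tilde U|\Omega^-)+I(U,\tilde U;\Omega|\Omega^-)-2I(U;\Omega|\Omega^-).
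\end{equation}
Put $v=v_\cB$ and $\Delta=U-\tilde U$. The two copies have the same image and agree outside $\cB\cup\cC$. Hence for $k\in\cR$,
\begin{equation}\label{e_align}
|\langle S_{k\cB,t},\Delta_{\cB,t}\rangle+\langle S_{k\cC,t},\Delta_{\cC,t}\rangle|<1.
\end{equation}
If $v_t<u_t$, then $\|\Delta_{\cB,t}\|_2\ge2^{u_t-v_t-1}$. So $(U,\tilde U,\Omega^-)$ confines each $S_{k\cB,t}$ to a set of Gaussian measure at most $2^{1-(u_t-v_t)}$. By (\ref{e_slab}),
\begin{equation}\label{e_second}
I(U,\tilde U;\Omega|\Omega^-)\ge I(U,\tilde U;S_{\cR\cB}|\Omega^-)\gtrsim r\E|u-v|-I(S_{\cR\cB};\Omega^-).
\end{equation}

Next let $T_{k,t}=\lfloor\langle S_{k\cC,t},U_{\cC,t}\rangle/2^{u_t-v_t}\rfloor$, and define $\tilde T$ from $\tilde U$ in the same way. By (\ref{e_align}), $|T_{k,t}-\tilde T_{k,t}|\le2+\|S_{k\cB,t}\|_1$. Thus $J'=(J,T-\tilde T)$ has $H(J')\lesssim0$. Given $(J',\Omega^-)$, either copy determines $(V,T)$. Therefore
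\begin{equation}\label{e_first}
I(U;\tilde U|\Omega^-)\gtrsim H(V,T|\Omega^-)\ge H(V,T|\Omega)\gtrsim H(V,Q^\cB|\Omega).
\end{equation}
The last step holds because $(V,T,\Omega)$ determines $Q^\cB_{k,t}$ to within $3+\|S_{k\cB,t}\|_1$. Substitute (\ref{e_second}) and (\ref{e_first}) in (\ref{e_id}), and use $H(Q|\Omega)\le H(V,Q^\cB|\Omega)+H(Q|Q^\cB,V,\Omega)$. \done

{\it Proof of Lemma \ref{l_cover}:} Use Lemma \ref{l_pair} with $\Omega=(\Omega^\circ,u,A[w])$. Let $\cB_j$ be the antennas of Encoder $j$. Then $w\le v_{\cB_j}\le u$. Take $\cB=\cB_j$, let $\cC$ be all other antennas, and let $\Omega^-$ be $\Omega$ without $\sigma_j$. Since $\Omega^-$ is a function of $(U,w,M,S_{\cdot,-j})$, part (b) gives
\begin{equation}\label{e_ej}
r\E|u-v_{\cB_j}|-H(Q|Q^{\cB_j},V,\Omega)\lesssim2I(\sigma_j;U,\Omega^-)\lesssim2I(\sigma_j;U,M,S_{\cdot,-j})=:\varepsilon_j.
\end{equation}

Condition on the values of $u$, $w$ and all $v_i$, which $(V,\Omega)$ determines. A {\it position} is a pair $p=(t,\ell)$ with $w_t<\ell\le u_t$. Let $B_p=(\lfloor Q_{k,t}/2^{u_t-\ell}\rfloor\bmod2)_{k\in\cR}$. Order the positions and put, under this conditioning,
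\[
\delta_p=r-H(B_p|B_{<p},V,\Omega)\in[0,r].
\]
Call Encoder $j$ {\it active} at $(t,\ell)$ if $\ell>v_{\cB_j,t}$, and let $a_p$ count the encoders active at $p$. The variable $Q^{\cB_j}$ determines $B_p$ wherever $j$ is not active. Together with the remaining $B_p$ it determines $Q$. By the chain rule and (\ref{e_ej}), the expected sum of $\delta_p$ over the positions where $j$ is active is $\lesssim\varepsilon_j$. Hence $\E\sum_pa_p\delta_p\lesssim\sum_j\varepsilon_j$.

The count $a_{(t,\ell)}$ is nondecreasing in $\ell$. So there is a profile $x$, with $w\le x\le u$, such that $a_{(t,\ell)}<m$ exactly when $\ell\le x_t$. Keeping only the other positions,
\begin{equation}\label{e_high}
H(Q|V,\Omega)\ge\E\sum_{p:\,a_p\ge m}(r-\delta_p)\gtrsim r\E|u-x|-\frac1m\sum_j\varepsilon_j.
\end{equation}
Given $(V,\Omega)$, at most $Lm|x-w|$ further bits specify $A[x]$. Since $w$ is $\lambda$-dense,
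\begin{align*}
H(V|\Omega)&\ge H(A[x]\mid\Omega)-Lm\E|x-w|\\
&\gtrsim\rho(x)-\rho(w)-I(U;\Omega^\circ|\Theta)-Lm\E|x-w|\\
&\gtrsim(\lambda-Lm)\E|x-w|-I(U;\Omega^\circ|\Theta).
\end{align*}
The left side is nonnegative, so the bound remains true when its right side is multiplied by $r/(\lambda-Lm)\le1$. Add the resulting bound to (\ref{e_high}). The lemma follows because $H(Q|\Omega)\gtrsim H(V|\Omega)+H(Q|V,\Omega)$ by Lemma \ref{l_pair}(a). \done

\section{Full state information at the decoders}\label{s_full}

Interference alignment relies on decoders that know the gains of other links. Let $\eta_{\rm full}(c)$ be the DoF when every decoder is given all of $S$ and every encoder is given all of $M$.

\begin{theorem}\label{t_full}
$\displaystyle\eta_{\rm full}(c)\le20K\Big(\frac1N+\frac c{NK}\Big)^{1/3}$.
\end{theorem}

Thus, as $N\to\infty$, any fixed fraction of the $K$ DoF still requires $c=\Omega(NK)$. By Theorem \ref{t_main}, this order is sufficient.

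{\it Proof:} Let $\Theta=S$, and let $r$ be an integer with $L\le r\le K$. Partition the decoders into $\mu\le2K/r$ groups of size at most $r$. Let $w$ minimize $\rho(w)-3r\E|w|$ to within 1. Then $w$ is $3r$-dense and $\rho(w)\le3rnb+1$. For a group $\cR$ with sum rate $R_\cR$, (\ref{e_fano}) and (\ref{e_size}) give
\begin{equation}\label{e_group}
nR_\cR\lesssim I(M_\cR;A[w]\mid S)+|\cR|\,\E|b-w|-H(Q_\cR|A[w],M_\cR,S).
\end{equation}
The first terms on the right add up to at most $\rho(w)$.

Apply Lemma \ref{l_cover} with $u=b$, $\lambda=3r$ and $m=r/L$. Its middle term is at most $nR_\cR/2$. By Lemma \ref{l_budget}, its last term is $\lesssim2L(K+c)nb/r$. Summing over the groups gives
\[
\eta_{\rm full}(c)\le6r+8KL(K+c)/r^2.
\]
Put $\chi=(KL(K+c))^{1/3}\ge L$. The claimed bound is $20\chi$. It is trivial if $\chi>K$, and otherwise follows with $r=\lceil\chi\rceil$. \done

\section{Example and comparison with message-only and state-only conferences}\label{s_example}

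Take $N=4$ base stations with $L=64$ antennas each, serving $K=256$ users. If the state were known to all encoders, announcing the messages would give all DoF at $c=256$. With local state information, Theorem \ref{t_main} shows that the exact price is $c=768$.

{\it Message-only conference:} If the transcript does not depend on the states, encoders that know $M$ can compute it themselves. The DoF are then at most $\eta^+(0)\le26L$, whatever the conference rate and the number of encoders.

{\it State-only conference:} If the transcript does not depend on the messages, the bounds of the next subsection apply. In the example, all DoF then require $c\ge48{,}896$.

\subsection{Splitting the conference into a message link and a state link}

Suppose that messages and states are exchanged over separate links, as in the last model of \cite{PSS}. We make the message link unlimited, so every encoder knows $M$. The state link carries any interactive conference of pre-log $c$ whose bits do not depend on $M$. We also give its transcript to the decoders, so that they know every precoder computed from it. Denote the DoF by $\eta_{\rm split}(c)$.

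\begin{theorem}\label{t_split}
\begin{enumerate}
\item $\eta_{\rm split}(c)=K$ if $c\ge K(K-L)$, and only if $c\ge K(K-L-1)$.
\item Even if every decoder knows all of $S$,
\[
\eta_{\rm split}(c)\le26K\max\{N^{-1/4},(c/K^2)^{1/3}\}.
\]
\end{enumerate}
\end{theorem}

The proof is in the appendix. By part 1, splitting multiplies the price of full DoF by a factor between $L-\frac1{N-1}$ and $L$. This is unbounded already for two encoders. By part 2, the loss is not confined to the point of full DoF. For $N=L=\sqrt K$ and $c=K(N-1)$, the joint conference achieves $K$ DoF, whereas every split conference achieves at most $26K^{7/8}$.

Three questions remain open. We have not determined the constant in front of $\sqrt{cL}$, which lies between 1 and 2. With full state information at the decoders, our bounds have matching order only when the DoF are proportional to $K$. Finally, the state is memoryless throughout, as in \cite{PSS}. Under block fading the cost of describing a state is spread over the block, and that case is not covered.

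\appendix

{\it Proof of Theorem \ref{t_split}:} {\bf Achievability part.} Use the scheme of Theorem \ref{t_main} with $\nu=N$ and $g=\beta$. The matrix $\Gamma$ is specified by the $N(N-1)$ blocks $G_{ij}G_{jj}^{-1}$, so announcing it costs $K(K-L)\beta+O(1)$ bits. From these blocks and the messages, every encoder computes the same $\hat e$ within $O(1)$ of $e(0)$. The single update $y=\hat\Gamma^{-1}\hat e$ gives $\|e(y)\|=O(1)$ in good slots, with no further communication. The rest of the analysis is unchanged.

{\bf Converse part: full DoF.} Now $\Pi$ is a function of $S$, the messages are independent of $(S,\Pi)$, and $S_{\cdot1},\dots,S_{\cdot N}$ are conditionally independent given $\Pi$. Suppose $\eta_{\rm split}(c)=K$. As in the proof of Theorem \ref{t_main}, (\ref{e_rich}) holds and $H(Q_k|M_k,S_{k\cdot},\Pi)\approx0$.

Fix $k$ and $j$. Put $\Omega=(M_k,S_{1\cdot},\dots,S_{k\cdot},\Pi)$, and let $\Omega^-$ be $\Omega$ without $S_{kj}$. Let $A^0=A,A^1,\dots,A^L$ be conditionally i.i.d.\ given $(Q_k,\Omega)$. Then
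\begin{align}
0\approx LH(Q_k|\Omega)&=\sum_{a=0}^LH(A^a|\Omega)-H(A^0,\dots,A^L|\Omega)\nonumber\\
&\ge I(A^0,\dots,A^L;S_{kj}|\Omega^-)-(L+1)I(A;S_{kj}|\Omega^-),\label{e_tc}
\end{align}
where the inequality is subadditivity of entropy given $\Omega^-$.

Let $d_{a,t}$ be the Gram--Schmidt residual lengths of $\Delta_a=A^a_{j,t}-A^0_{j,t}$, $a=1,\dots,L$. The number of points of $\{0,\dots,2^b-1\}^L$ within distance $d$ of an affine subspace of dimension $a-1$ is $O(2^{(a-1)b}(1+d)^{L-a+1})$. Describing $\lceil\log^+d_{a,t}\rceil$ takes $O(\log b)$ bits. Hence
\[
H(A_j|Q_k,\Omega)\le H(A^a_j|A^{<a})\lesssim(a-1)nb+(L-a+1)\sum_t\E\log^+d_{a,t}.
\]
By (\ref{e_rich}), $\sum_t\E\log^+d_{a,t}\ge nb-o(nb)$ for each $a$.

The copies and $\Omega^-$ determine each $\langle S_{kj,t},\Delta_a\rangle$ to within 1. Integrating in the Gram--Schmidt basis shows that this confines $S_{kj,t}$ to a set of Gaussian measure at most $\prod_a\min\{1,1/d_{a,t}\}$. By (\ref{e_slab}) and (\ref{e_tc}),
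\begin{equation}\label{e_kj}
Lnb\le I(S_{kj};\Omega^-)+(L+1)I(A;S_{kj}|\Omega^-)+o(nb).
\end{equation}
The independence properties above give
\begin{align*}
I(S_{kj};\Omega^-)&=I(S_{kj};\Pi|S_{<k,j}),\\
I(A;S_{kj}|\Omega^-)&\le I(A;S_{kj}|S_{<k,j},S_{\cdot,-j},M,\Pi).
\end{align*}
The first terms sum over $k,j$ to at most $H(\Pi)\le ncb$. For each $j$, the second terms sum over $k$ to at most $H(A_j)\le Lnb$. Summing (\ref{e_kj}) therefore gives $K^2\le c+(L+1)K$.

{\bf Converse part: a fraction of the DoF.} Let $1\le r\le K$, and choose the $\mu$ groups and the $3r$-dense profile $w$ as in the proof of Theorem \ref{t_full}. Fix a group $\cR$ and a constant $s>0$. For profiles $u\ge w$ put
\[
D(u)=|\cR|\,\E|u-w|-H(Q_\cR[u]\mid u,A[w],M_\cR,S).
\]
Choose $u$ to maximize $D(u)-s\E|u|$ to within 1, and write $U=A[u]$ and $Q=Q_\cR[u]$. Comparing $u$ with $b$ gives
\begin{equation}\label{e_Db}
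D(b)\le r\E|u-w|+snb+1.
\end{equation}

Label the antennas $(j,l)$, $l=1,\dots,L$, and let $U^l$ be the entries of $U$ at the antennas $(1,l),\dots,(N,l)$. For each $l$, use Lemma \ref{l_pair} with
\[
\Omega=\Omega^l=(M_\cR,S,u,A[w],U^{>l}).
\]
Fix $j$, take $\cB=\{(j,l)\}$, and write $v_{jl}=v_\cB$. Then $w\le v_{jl}\le u$. Comparing $u$ with $v_{jl}$ and using (\ref{e_trunc}),
\begin{equation}\label{e_cmp}
s\E|u-v_{jl}|\lesssim D(u)-D(v_{jl})\lesssim|\cR|\,\E|u-v_{jl}|-H(Q|Q^\cB,V,\Omega^l).
\end{equation}

Let $\cC$ be the other antennas whose second index is at most $l$. Let $\Xi$ consist of $\Pi$, $S_{\cdot,-j}$ and the gains from $(j,1),\dots,(j,l-1)$ to $\cR$. Take $\Omega^-=(\Xi,M_\cR,u,A[w],U^{>l})$. Since $(M,\Xi)$ determines the inputs of the other encoders,
\[
I(A,M;S|\Xi)\le H(A|M,\Xi)\le Lnb.
\]
Hence $I(U;\Omega^l|\Omega^-)\lesssim Lnb$ and $I(S_{\cR\cB};\Omega^-)\lesssim I(S_{\cR\cB};\Xi)+Lnb$. By the chain rule and the rectangle property, the terms $I(S_{\cR\cB};\Xi)$ sum over $l$ to $I(S_{\cR j};\Pi)$. Put $\psi_\cR=\sum_jI(S_{\cR j};\Pi)$, and note that $\sum_\cR\psi_\cR\le ncb$. Lemma \ref{l_pair}(b) and (\ref{e_cmp}) now give
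\begin{equation}\label{e_up}
s\sum_{j,l}\E|u-v_{jl}|\lesssim3LKnb+\psi_\cR.
\end{equation}

In the other direction, use in turn Lemma \ref{l_pair}(a), the chain rule, and the density of $w$ together with (\ref{e_size}):
\begin{align}
\sum_{j,l}\E|u-v_{jl}|&\gtrsim\sum_lH(U^l|Q,\Omega^l)=H(U|Q,u,A[w],M_\cR,S)\nonumber\\
&\gtrsim(3r-r)\E|u-w|-nR_\cR.\label{e_down}
\end{align}
By (\ref{e_Db}), (\ref{e_up}) and (\ref{e_down}),
\[
D(b)\lesssim\frac{nR_\cR}2+snb+\frac{3LKnb+\psi_\cR}{2s}.
\]
Insert this in (\ref{e_group}), sum over the $\mu\le2K/r$ groups, and choose the best $s$. This gives
\[
\eta_{\rm split}(c)\le6r+2\sqrt{2\mu(3LK\mu+c)}\le6r+\frac{10\sqrt{K^3L}}r+4\sqrt{\frac{Kc}r}.
\]
Put $\chi=\max\{(K^3L)^{1/4},(Kc)^{1/3}\}$. The claimed bound is $26\chi$. It is trivial if $\chi>K$, and otherwise follows with $r=\lceil\chi\rceil$. \done

\begin{thebibliography}{99}
\bibitem{W} F. M. J. Willems, ``The discrete memoryless multiple access channel with partially cooperating encoders,'' {\it IEEE Trans. Inf. Theory}, vol. 29, no. 3, 1983.
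\bibitem{PSS} H. Permuter, S. Shamai (Shitz), and A. Somekh-Baruch, ``Message and state cooperation in multiple access channels,'' arXiv:1006.2022.
\bibitem{CJ} V. R. Cadambe and S. A. Jafar, ``Interference alignment and degrees of freedom of the $K$-user interference channel,'' {\it IEEE Trans. Inf. Theory}, vol. 54, no. 8, 2008.
\bibitem{NMC} V. Ntranos, M. A. Maddah-Ali, and G. Caire, ``Cooperation alignment for distributed interference management,'' arXiv:1510.01367.
\bibitem{KMK} B. Kananian, M. A. Maddah-Ali, and B. H. Khalaj, ``$K$-user interference channel with backhaul cooperation: DoF vs. backhaul load trade-off,'' arXiv:1807.08646.
\bibitem{EAV} A. El Gamal, V. S. Annapureddy, and V. V. Veeravalli, ``Interference channels with coordinated multi-point transmission: Degrees of freedom, message assignment, and fractional reuse,'' arXiv:1211.2897.
\bibitem{KG1} P. de Kerret and D. Gesbert, ``Degrees of freedom of the network MIMO channel with distributed CSI,'' arXiv:1108.3742.
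\bibitem{KG2} P. de Kerret and D. Gesbert, ``CSI sharing strategies for transmitter cooperation in wireless networks,'' arXiv:1302.3166.
\bibitem{DJ} A. Gholami Davoodi and S. A. Jafar, ``Aligned image sets under channel uncertainty: Settling a conjecture by Lapidoth, Shamai and Wigger on the collapse of degrees of freedom under finite precision CSIT,'' arXiv:1403.1541.
\bibitem{Wil} J. H. Wilkinson, {\it Rounding Errors in Algebraic Processes}. Prentice-Hall, 1963.
\bibitem{Li} K. Li, R. Sharan, Y. Chen, T. Goldstein, J. R. Cavallaro, and C. Studer, ``Decentralized baseband processing for massive MU-MIMO systems,'' arXiv:1702.04458.
\bibitem{Gh} M. Ghadiri, Y. T. Lee, S. Padmanabhan, W. Swartworth, D. Woodruff, and G. Ye, ``Improving the bit complexity of communication for distributed convex optimization,'' arXiv:2403.19146.
\bibitem{VWW} S. S. Vempala, R. Wang, and D. P. Woodruff, ``The communication complexity of optimization,'' arXiv:1906.05832.
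\bibitem{KN} E. Kushilevitz and N. Nisan, {\it Communication Complexity}. Cambridge University Press, 1997.
\bibitem{ZY} Z. Zhang and R. W. Yeung, ``On characterization of entropy function via information inequalities,'' {\it IEEE Trans. Inf. Theory}, vol. 44, no. 4, 1998.
\bibitem{GPW} M. G\"o\"os, T. Pitassi, and T. Watson, ``Query-to-communication lifting for BPP,'' in {\it Proc. IEEE FOCS}, 2017.
\end{thebibliography}

\end{document}
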